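\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\AAvg}{\mathrm{AA}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Dichotomy for Constraint Satisfaction Problems Above Average with Hard Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a constraint satisfaction problem (CSP) over a finite domain, with hard constraints from a fixed language $\Gamma$ and weighted soft constraints of bounded arity. Write $AVG$ for the mean weight satisfied by a uniformly random solution of the hard constraints. The above-average problem asks whether some solution reaches $AVG+t$, where $t$ is the parameter.

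We classify this problem for every finite language over every finite domain. If $\Gamma$ has a Mal'tsev polymorphism that is bijective in its first argument, the problem is fixed-parameter tractable for every arity. Otherwise it is NP-hard for $t=1$ and a fixed arity. The tractable side includes linear equations of unbounded length modulo any fixed integer, and coset constraints over any fixed finite group. The algorithm rests on a local-to-global principle for nonnegativity on finite groups. We also show that a global cardinality constraint can be added on separate variables, whereas a bisection constraint on all the variables makes every nontrivial Boolean language intractable.
\end{abstract}

\section{Introduction}
A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite domain $A$. We study optimization problems with two kinds of constraints on variables $x_1,\dots,x_n\in A$. A \emph{hard} constraint requires a tuple of variables to lie in a relation of $\Gamma$, and an assignment meeting all these requirements is a \emph{solution}. A \emph{soft} constraint is an arbitrary weighted predicate on at most $d$ variables. One seeks a solution that maximizes the weight of the satisfied soft constraints. For example, {\sc NearestCodeword} has linear equations as hard constraints and unary soft constraints. {\sc IndependentSet} has hard constraints $\neg(x_i\wedge x_j)$, and {\sc MaxCut} has no hard constraints.

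\paragraph{Optimization above average.}
A random solution achieves some expected value $AVG$. By H{\aa}stad's theorem \cite{Has}, improving on it by a constant factor can be NP-hard even without hard constraints. Mahajan, Raman and Sikdar \cite{MRS} asked instead about an additive improvement $t$. The aim is to show that the problem is fixed-parameter tractable (FPT), meaning solvable in time $F(t)$ times a polynomial in the input size.

Without hard constraints this is well understood. Alon et al.\ \cite{AGKSY} gave an FPT algorithm for Boolean CSPs of bounded arity, and Kim and Williams \cite{KW} improved its running time. Crowston et al.\ \cite{CFG} handled linear equations of unbounded length over $\Z_2$. Makarychev, Makarychev and Zhou \cite{MMZ} handled ordering CSPs. On the other hand, clauses of unbounded length make the problem NP-hard for constant $t$ \cite{CGJRS}.

\paragraph{Optimization above average with hard constraints.}
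Hard constraints make the variables of a random solution dependent, and the known results concern particular solution spaces. Chen and Zhou \cite{CZ} obtained an FPT algorithm under a global cardinality constraint $\sum_i x_i=(1-2p)n$, with $p$ bounded away from $0$ and $1$. Gutin and Patel \cite{GP} obtained one for the Hamilton cycles of a complete graph. The result of \cite{CFG} covers affine subspaces of $\Z_2^n$.

These results raise a general question: under which hard constraints can one beat the average? The corresponding classifications are known for counting solutions \cite{Bul,DR} and for satisfiability under cardinality constraints \cite{BM}.

\subsection{Our results}
We answer the question for all constraint languages. An operation on $A$ is a \emph{polymorphism} of $\Gamma$ if, applied coordinatewise, it preserves every relation of $\Gamma$. We call $\mu:A^3\to A$ a \emph{bijective Mal'tsev operation} if for all $a,b,x\in A$,
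\[
\mu(x,a,a)=x,\qquad \mu(a,a,b)=b,\qquad\text{and}\qquad \mu(\cdot,a,b)\text{ is a permutation of }A.
\]

\begin{theorem}[Informal version of Theorems~\ref{thm:alg} and \ref{thm:hard}]\label{inf:main}
If $\Gamma$ has a bijective Mal'tsev polymorphism, then for every $d$ a deterministic FPT algorithm finds a solution of value at least $AVG+t$ whenever there is one. Otherwise, deciding whether there is one is NP-hard for $t=1$ and $d=|A|^2+2$.
\end{theorem}

The criterion can be checked by listing the ternary operations on $A$. On the Boolean domain it selects the affine languages. On larger domains it also admits cosets of subgroups of powers of any finite group, with $\mu(x,a,b)=xa^{-1}b$. It is stricter than tractability of counting. For instance, the equivalence relation with classes $\{0\}$ and $\{1,2\}$ has an easy counting problem but lies on the hard side.

The following special case extends the FPT theorem of \cite{CFG} from $\Z_2$ to every modulus. To derive it, introduce a variable for each partial sum of each equation.

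\begin{corollary}
Over any fixed finite abelian group, satisfying weighted linear equations of unbounded length above average is FPT.
\end{corollary}

Our algorithm builds a list of candidate solutions without reading the soft constraints, knowing only their number. Its correctness comes from the next theorem. Call a function on a finite group \emph{$q$-integral} if it is an integer combination of indicators of cosets of normal subgroups of index at most $q$.

\begin{theorem}[Informal version of Theorem~\ref{thm:group}]\label{inf:group}
Let $g$ be a $q$-integral function of mean at most $t$ on a finite group. If $g$ is negative somewhere, then it has negative mean on a coset of a subgroup whose index is bounded in terms of $q$ and $t$ alone.
\end{theorem}

Finally, we return to the constraint studied by Chen and Zhou.

\begin{theorem}[Informal version of Theorems~\ref{thm:side} and \ref{thm:overlap}]
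The tractable cases of Theorem~\ref{inf:main} stay FPT if we add new Boolean variables under a global cardinality constraint, and allow soft constraints to mix the old and new variables. If instead a bisection constraint covers all the variables, then every nontrivial Boolean language is $W[1]$-hard.
\end{theorem}

These are classification results. Our bound on $F(t)$ is a tower of four exponentials, far above the bounds of \cite{AGKSY,CFG,CZ} in the cases they cover. On the hard side we do not determine the least arity at which hardness begins.

\paragraph{Related work.}
Equal-size conditions of the kind in Section~\ref{sec:uniform} appear as congruence uniformity in universal algebra \cite{McK}, and Bulatov and Dalmau \cite{BD07} used them to count solutions. We obtain our polymorphism by Lov\'asz's method of counting homomorphisms \cite{Lov}, which Dyer and Richerby \cite{DR} applied in a similar way. The abelian case of Theorem~\ref{inf:group} uses Cohen's idempotent theorem \cite{Coh}, made quantitative by Green and Sanders \cite{GS} and improved by Sanders \cite{San}. The reduction to abelian groups is related in spirit to Rider's work on central idempotent measures \cite{Rid}. Its moment argument follows the approach of \cite{GKSY,AGKSY,CZ}.

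\subsection{Techniques and proof overview}
\paragraph{Rare events or group symmetry.}
Suppose that some tuple of variables takes two values with different positive probabilities in a random solution. Gluing copies of the instance along the tuple makes one of these values very unlikely. We can then hide an NP-hard problem behind that value while barely changing $AVG$. If this never happens, a counting argument produces a bijective Mal'tsev polymorphism. The maps $\mu(\cdot,r,r')$, for solutions $r$ and $r'$, then generate a group $G$ that is transitive on the solutions.

\paragraph{From optimization to nonnegativity.}
Let $\tau=\lceil AVG+t\rceil$ and view $g=\tau-1-\val$ as a function on $G$. It is $q$-integral for a constant $q$, its mean is below $t$, and we must find a point where it is negative. The usual distinction between large and small variance does not work here. On $\Z_2^n$, the sum of all characters trivial on a subgroup $H$ is nonnegative and has mean $1$, yet its variance is $[\Z_2^n:H]-1$.

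\paragraph{Abelian groups.}
We average $g$ over a maximal subgroup for which a negative value survives. The result has nonnegative mean on every coset with more than one element, and this bounds its $L^1$ norm. The idempotent theorem then expresses it through boundedly many cosets. Sorting them by commensurability shows that the remaining quotient group has bounded order.

\paragraph{General groups.}
We decompose $g$ according to the kernels of the irreducible representations. If many components are nonabelian for different reasons, we find a product space on which an average of $g$ has bounded degree and large $L^2$ norm. Hypercontractivity then forces this average to be negative somewhere. Otherwise $g$ is abelian on each coset of a subgroup of bounded index, and the previous case applies.

\subsection{Organization}
Section~\ref{sec:pre} collects definitions and the results we cite. Section~\ref{sec:uniform} shows that the languages without rare events are those whose solution sets are group orbits. Sections~\ref{sec:abelian} and \ref{sec:group} prove Theorem~\ref{inf:group}, first for abelian groups and then in general. Section~\ref{sec:dich} derives the dichotomy, and Section~\ref{sec:card} treats cardinality constraints.

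\section{Preliminaries}\label{sec:pre}
All groups are finite, and cosets are left cosets. The index of a coset is the index of its subgroup. Expectations and norms refer to the uniform distribution. Throughout, $|A|\ge 2$, $t\ge1$ and $q\ge2$ are integers, and $Q=q!$.

\subsection{CSPs with hard constraints}
\begin{definition}
An instance of $\AAvg_d(\Gamma)$ consists of $n$ variables over $A$, hard constraints from $\Gamma$, a parameter $t$, and $m\ge1$ soft constraints of arity at most $d$ with positive integer weights written in binary. Let $\Sol\subseteq A^n$ be the set of solutions, and let $\val(x)$ be the weight of the soft constraints satisfied by $x$. Set
\[
OPT=\max_{x\in\Sol}\val(x),\qquad AVG=\E_{x\in \Sol}[\val(x)].
\]
The answer is yes if $\Sol\neq\emptyset$ and $OPT\ge AVG+t$.
\end{definition}

We regard $\Gamma$ and $d$ as fixed. We use the algorithm of Bulatov and Dalmau in the following form.

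\begin{theorem}[\cite{BD06}]\label{thm:BD}
Suppose that $\Gamma$ has a polymorphism with $\mu(x,a,a)=x$ and $\mu(a,a,b)=b$. In polynomial time one can either report that $\Sol=\emptyset$ or compute a nonempty set $R\subseteq\Sol$ with the following property. If two solutions agree on the first $i-1$ coordinates and have $i$th coordinates $a$ and $b$, then some $r,r'\in R$ also agree with each other on the first $i-1$ coordinates and have $r_i=a$, $r'_i=b$.
\end{theorem}

\subsection{Functions on finite groups}
For a normal subgroup $N$ of $G$, let $P_Ng(x)$ be the mean of $g$ on $xN$. Let $g_N$ be the orthogonal projection of $g$ onto the span of the matrix coefficients of the irreducible representations with kernel exactly $N$. We call $N$ \emph{active} for $g$ if $g_N\ne0$.

The components $g_N$ are mutually orthogonal and sum to $g$. In an irreducible representation, the vectors fixed by a normal subgroup $U$ form a subrepresentation. Therefore
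\begin{equation}\label{eq:comp}
P_Ug_N=\begin{cases}g_N&\text{if }U\subseteq N,\\0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad P_Ug=\sum_{N\supseteq U}g_N.
\end{equation}

\begin{fact}\label{fact:int}
Let $g$ be $q$-integral on $G$.
\begin{enumerate}
\item For a subgroup $K$ and $x\in G$, the function $y\mapsto g(xy)$ is $q$-integral on $K$.
\item For a normal subgroup $U$, the function $Q\cdot P_Ug$ is $q$-integral on $G/U$.
\item Every active $N$ has index at most $q$, and $g_N$ takes values in $\frac1Q\Z$.
\item If $g\neq0$, then $\E|g|\ge 1/(qQ)$.
\end{enumerate}
\end{fact}
\begin{proof}
Item 1 follows from $[K:K\cap N]\le[G:N]$. Item 2 follows from $P_U1_{xN}=1_{xNU}/[NU:N]$. By \eqref{eq:comp}, every active subgroup contains one of the normal subgroups used to write $g$, so it has index at most $q$. The rest of item 3 follows by downward induction from $g_N=P_Ng-\sum_{N'\supsetneq N}g_{N'}$. For item 4, take an active $N$. Then $P_Ng$ is a nonzero function on $G/N$ with values in $\frac1Q\Z$, so $\E|g|\ge\E|P_Ng|\ge1/(qQ)$.
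\end{proof}

For a function $f$ on a finite abelian group, let $\|f\|_{\mathrm{alg}}$ be the sum of the absolute values of its coefficients in the basis of characters. Sanders proved the next theorem with exponent $4+o(1)$ in place of $5$.

\begin{theorem}[\cite{San}]\label{thm:sanders}
There is an absolute constant $c$ with the following property. If $f$ is an integer-valued function on a finite abelian group and $\|f\|_{\mathrm{alg}}\le M$ with $M\ge1$, then $f$ is a sum of at most $\exp(cM^5)$ functions $\pm1_C$, where each $C$ is a coset.
\end{theorem}

We also need expanding generators. The following is the result of Arvind et al.\ for arbitrary permutation groups.

\begin{theorem}[\cite{AMNV}]\label{thm:expander}
Given generators of a permutation group $G$ and $\eps>0$, one can compute a symmetric multiset $X\subseteq G$ whose Cayley graph has all nontrivial normalized eigenvalues in $[-\eps,\eps]$. The algorithm is deterministic, and its running time is polynomial in the input size and $1/\eps$.
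\end{theorem}

Applying the expander mixing lemma to a subgroup $K$ and one of its cosets $C$ gives
\begin{equation}\label{eq:fool}
\Big|\Pr_{x\in X}[x\in C]-|C|/|G|\Big|\le\eps\qquad\text{for every coset }C.
\end{equation}

\subsection{Hypercontractivity}
\begin{lemma}\label{lem:hyper}
Let $h$ be a real function on a product of sets, each of size at most $q$. If $h$ is a sum of functions of at most $b$ coordinates each, then $\|h\|_2\le(9Q)^{b/2}\E|h|$.
\end{lemma}
\begin{proof}
Each factor is a measure-preserving image of a set of size $Q$. The $2\to4$ inequality for product spaces \cite[Theorem 10.21]{OD} thus gives $\E[h^4]\le(9Q)^b\E[h^2]^2$. Combine this with H\"older's inequality $\E[h^2]\le(\E|h|)^{2/3}\E[h^4]^{1/3}$.
\end{proof}

The version for cardinality constraints is due to Chen and Zhou, and independently to Filmus and Mossel.

\begin{theorem}[\cite{CZ,FM}]\label{thm:slice}
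For every $d$ and $p_0\in(0,1/2]$ there is a constant $\beta$ with the following property. Let $S=\{y\in\{\pm1\}^\ell:\sum_iy_i=(1-2p)\ell\}$, where $p\in[p_0,1-p_0]$ and $p\ell$ is an integer. Then every polynomial $h$ of degree at most $d$ satisfies $\E_S[h^4]\le\beta\E_S[h^2]^2$.
\end{theorem}

By the Cauchy--Schwarz inequality, such an $h$ either vanishes on $S$ or is nonzero on at least a $1/\beta$ fraction of $S$.

\section{Uniform languages and group orbits}\label{sec:uniform}
Given a system of hard constraints, call a tuple of variables \emph{uniform} if all its assignments that extend to solutions have the same number of extensions. Call $\Gamma$ \emph{uniform} if every tuple in every system over $\Gamma$ is uniform. We let $\Sym(A)^n$ act on $A^n$ coordinatewise.

\begin{theorem}\label{thm:uniform}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is uniform.
\item In every system over $\Gamma$, every tuple of at most $|A|^2$ variables is uniform.
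\item $\Gamma$ has a bijective Mal'tsev polymorphism.
\item Every nonempty solution set $\Sol\subseteq A^n$ is an orbit of a subgroup $G\le\Sym(A)^n$.
\end{enumerate}
When these hold, one can test $\Sol\neq\emptyset$ and compute a solution and generators of $G$ in polynomial time.
\end{theorem}

\subsection{Counting polymorphisms}
\begin{lemma}\label{lem:count}
Condition 2 implies condition 3.
\end{lemma}
\begin{proof}
Let $\theta_0$ be the equivalence relation on $A^3$ of having the same last two coordinates. For an equivalence relation $\theta\subseteq\theta_0$, form a system whose variables are the classes of $\theta$. For each relation of $\Gamma$ and any three of its tuples $r,r',r''$, impose that relation on the classes of the triples $(r_i,r'_i,r''_i)$. The solutions are exactly the ternary polymorphisms $h$ with $\theta\subseteq\ker h$, where $\ker h$ is the relation of having the same image under $h$.

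Let $n_1(\theta)$ count the solutions with $h(a,a,b)=a$ for all $a,b$. Let $n_2(\theta)$ count those with $h(a,a,b)=b$ for all $a,b$. These numbers count the extensions of two assignments to the same $|A|^2$ variables. Both are positive, because the second and third projections are solutions. Hence $n_1(\theta)=n_2(\theta)$.

Define $e_j(\theta)$ like $n_j(\theta)$, with the stronger requirement $\ker h\cap\theta_0=\theta$. Then
\[
n_j(\theta)=\sum_{\theta\subseteq\theta'\subseteq\theta_0}e_j(\theta'),
\]
so $e_1(\theta)=e_2(\theta)$ by downward induction. Take $\theta$ to be equality. The first projection shows $e_1(\theta)>0$, and therefore $e_2(\theta)>0$. This gives a polymorphism $h$ such that $h(a,a,b)=b$ and every map $T_{a,b}=h(\cdot,a,b)$ is a permutation. Put
\[
\mu(x,a,b)=T_{a,b}\big(T_{a,a}^{\,|A|!-1}(x)\big).
\]
This operation is built from $h$ by composition, so it is a polymorphism. It is bijective in $x$ and satisfies $\mu(x,a,a)=x$. Since $T_{a,a}(a)=a$, it also satisfies $\mu(a,a,b)=b$.
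\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Condition 1 trivially implies condition 2, which implies condition 3 by Lemma~\ref{lem:count}.

Assume condition 3 and compute $R$ by Theorem~\ref{thm:BD}. For $r,r'\in R$, the map $x\mapsto\mu(x,r,r')$ belongs to $\Sym(A)^n$ and preserves $\Sol$. Let $G$ be the group generated by these maps. Suppose that two solutions $x,y$ first differ at coordinate $i$. Choose $r,r'\in R$ that agree before $i$ and have $r_i=x_i$, $r'_i=y_i$. Then $\mu(x,r,r')$ agrees with $y$ on the first $i$ coordinates. Repeating this step moves $x$ to $y$. This proves condition 4 and the algorithmic claim.

Assume condition 4. A uniformly random element of $G$ sends a fixed solution to a uniformly random solution. It also sends the restriction of that solution to any tuple of variables to a uniformly random point of its own orbit. This gives condition 1. \qed

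\section{Local witnesses of negativity in abelian groups}\label{sec:abelian}
In this section groups are written additively.

\begin{theorem}\label{thm:abelian}
There is a bound $F_0(q,t)=\exp\exp\exp(O_q(t^5))$ with the following property. Let $g$ be $q$-integral on an abelian group, with $\E g\le t$ and $\min g<0$. Then $g$ has negative mean on some coset of index at most $F_0(q,t)$.
\end{theorem}

We identify a function $g$ on $G$ with the signed measure $\nu(x)=g(x)/|G|$. We write $u_C$ for the uniform probability measure on a coset $C$. Call $g$, or $\nu$, \emph{critical} if it is negative at some point but $\nu(C)\ge0$ for every coset $C$ with $|C|>1$. We will bound the order of a group that carries a critical function.

\subsection{Decomposition into cosets}
Put $\Delta=\varphi(Q)Q^3$, where $\varphi$ is Euler's function.

\begin{lemma}\label{lem:decomp}
Let $G$ be a noncyclic abelian group whose exponent divides $Q$. Let $g$ be critical and $q$-integral, with $\E g\le t$. Then
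\begin{equation}\label{eq:decomp}
\nu=\sum_{j=1}^Lc_ju_{C_j},\qquad c_j\in\tfrac1\Delta\Z,\qquad |c_j|\le1,
\end{equation}
for some cosets $C_j$ and some $L\le\exp(O_q(t^5))$.
\end{lemma}
\begin{proof}
The group $G$ contains a subgroup $V\cong\Z_p^2$ for a prime $p\le q$. Every nonzero element of $V$ lies in exactly one of its $p+1$ subgroups $U$ of order $p$. Hence
\[
g=\sum_UP_Ug-p\,P_Vg.
\]
By criticality, the functions $P_Ug$ and $P_Vg$ are nonnegative. Each has mean at most $t$, so $\E|g|\le M:=(2q+1)t$.

On the dual group, define $\hat\nu(\gamma)=\sum_x\nu(x)\gamma(x)$. Then $\|\hat\nu\|_{\mathrm{alg}}=\E|g|\le M$. Let $\zeta=e^{2\pi i/Q}$. The indicator of a coset $x+N$ contributes either $0$ or $\gamma(x)/[G:N]$ to $\hat\nu(\gamma)$. Thus $Q\hat\nu$ takes values in $\Z[\zeta]$.

Let $\Tr$ be the trace from $\mathbb Q(\zeta)$ to $\mathbb Q$. For $j\in\Z_Q$, define
\[
f_j(\gamma)=\Tr\big(\zeta^{-j}Q\hat\nu(\gamma)\big)=Q\sum_{k\in\Z_Q^\times}\zeta^{-jk}\sum_x\nu(x)\gamma(kx).
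\]
These functions are integer-valued and satisfy
\[
\|f_j\|_{\mathrm{alg}}\le Q^2M,\qquad \sum_j\zeta^jf_j=Q^2\hat\nu.
\]
Apply Theorem~\ref{thm:sanders} to each $f_j$ and invert the Fourier transform. The indicator of a coset $\gamma H^\perp$ is the transform of $\bar\gamma u_H$. So $\nu$ is a sum of at most $Q\exp(c(Q^2M)^5)$ terms $Q^{-2}\omega\bar\gamma u_H$, where $\omega$ is a power of $\zeta$.

On $H$, the character $\gamma$ takes $r$ values for some $r$ dividing $Q$. Each value is taken on a coset of $H\cap\ker\gamma$. So each term splits into $r$ terms of the form $\omega'u_C/(Q^2r)$, with $\omega'$ a power of $\zeta$. Finally, apply $\Tr/\varphi(Q)$ pointwise to the resulting identity. This fixes the rational-valued $\nu$ and turns the coefficients into multiples of $1/\Delta$ of absolute value at most $1$.
\end{proof}

\subsection{Commensurability classes}
\begin{lemma}\label{lem:comm}
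Let $G$ be an abelian group whose exponent divides $Q$. If a critical measure on $G$ has the form \eqref{eq:decomp}, then $|G|\le\exp\exp(O_q(L^3))$.
\end{lemma}
\begin{proof}
Let $C_j$ be a coset of $H_j$. Define $B_0=(L+1)\Delta Q^L$ and $B_{r+1}=B_r^{L^2+1}$. There are at most $L^2$ numbers of the form $[H_i:H_i\cap H_j]$. So for some $r\le L^2$, none of them lies in $(B,B']$, where $B=B_r$ and $B'=B_{r+1}$.

Write $i\preceq j$ if $[H_i:H_i\cap H_j]\le B$. If $i\preceq j\preceq k$, then $[H_i:H_i\cap H_k]\le B^2\le B'$, and so $i\preceq k$. Thus $\preceq$ is a preorder. Since $\nu$ is negative somewhere, the preorder has an equivalence class $J$ for which $\nu_J=\sum_{j\in J}c_ju_{C_j}$ is negative somewhere.

Let $H=\bigcap_{j\in J}H_j$, so that $[H_j:H]\le B^L$ for $j\in J$. The measure $\nu_J$ is constant on cosets of $H$. Let $D$ be a coset of $H$ on which it is negative. The number
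\[
\nu_J(D)=\sum_{j\in J:\,D\subseteq C_j}\frac{c_j}{[H_j:H]}
\]
is rational with denominator at most $\Delta B^{L^2}$. Hence $\nu_J(D)\le-1/(\Delta B^{L^2})$.

Fix $i\in J$. Each $j\notin J$ falls into one of two cases.
\begin{enumerate}
\item If $j\not\preceq i$, then $[H_j:H_j\cap H]>B'$, so $u_{C_j}(D)<1/B'$.
\item Otherwise $i\not\preceq j$. Then $[H:H\cap H_j]>B'/B^L>L$, so $C_j$ covers less than a $1/L$ fraction of $D$.
\end{enumerate}
Choose $x\in D$ outside all the cosets in the second case. For each of these cosets $C_j$, choose a character $\gamma_j$ that is trivial on $H_j$ and whose value on $C_j$ differs from $\gamma_j(x)$. Let $Y$ be the set of points of $D$ at which all these characters take the same values as at $x$. Then $Y$ is a coset containing $x$, it has at least $|D|/Q^L$ elements, and it avoids every coset in the second case. Therefore
\[
\nu(Y)\le-\frac1{\Delta B^{L^2}Q^L}+\frac L{B'}\le-\frac1{B'}.
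\]

By criticality, $Y=\{x\}$. For every subgroup $U$ of prime order, criticality now gives $\nu((x+U)\setminus\{x\})\ge1/B'$. These sets are pairwise disjoint, and $\sum_y|\nu(y)|\le L$. So $G$ has at most $LB'$ subgroups of prime order.

Let $\rho$ be the least number of generators of $G$. Then $G$ contains $\Z_p^\rho$ for some prime $p$, so $2^\rho-1\le LB'$. The lemma follows from $|G|\le Q^\rho$ and $B'\le B_0^{(L^2+1)^{L^2+1}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abelian}}
Let $G$ be the group, and choose a maximal subgroup $K$ such that $P_Kg$ is negative somewhere. It suffices to bound $|G/K|$.

Every subgroup of index at most $q$ contains $QG$, so $g$ is invariant under $QG$. Maximality gives $QG\subseteq K$, and hence the exponent of $G/K$ divides $Q$. If $G/K$ is cyclic, its order is at most $Q$.

Otherwise consider $Q\cdot P_Kg$ as a function on $G/K$. It is $q$-integral by Fact~\ref{fact:int}, has mean at most $Qt$, and is critical by the maximality of $K$. Lemmas~\ref{lem:decomp} and \ref{lem:comm} give the stated bound. \qed

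\section{Local witnesses of negativity in all finite groups}\label{sec:group}
\begin{theorem}\label{thm:group}
There is a bound $F(q,t)=\exp\exp\exp\exp(O_q(t^2))$ with the following property. Let $g$ be $q$-integral on a finite group $G$, with $\E g\le t$ and $\min g<0$. Then $g$ has negative mean on some coset of index at most $F(q,t)$.
\end{theorem}

Set
\[
b=\lceil\log_2q\rceil,\qquad k=(9Q)^b(qQt)^2+1.
\]
Given normal subgroups $N_1,\dots,N_k$, write $U_i=\bigcap_{j\ne i}N_j$. We call the family \emph{separated} if $[U_i,U_i]\not\subseteq N_i$ for every $i$.

\subsection{Separated families and hypercontractivity}
\begin{lemma}\label{lem:sep}
Let $g$ be $q$-integral with $\E g\le t$. Suppose that $N_1,\dots,N_k$ are active and separated. Then $g$ has negative mean on a coset of $N_*=\bigcap_iN_i$.
\end{lemma}
\begin{proof}
Suppose instead that $h=P_{N_*}g$ is nonnegative. We work in $G/N_*$, where $h=\sum_{N\supseteq N_*}g_N$. Here $U_i\cap N_i$ is trivial, so $|U_i|\le q$. For $j\neq i$ we have $U_j\subseteq N_i$. The normal subgroups $U_i$ and $U_j$ therefore intersect trivially and commute.

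Put $W_i=[U_i,U_i]$. For each group element $x$, define
\[
h_x(w)=h(xw_1\cdots w_k),\qquad w\in W_1\times\dots\times W_k.
\]

We first bound the degree of $h_x$. Let $N\supseteq N_*$ be active. The images of the $U_i$ in $G/N$ commute pairwise. A nonabelian image cannot lie in the product of the other images, since it would then commute with itself. Multiplying the nonabelian images together one at a time thus at least doubles the order at each step. Since $|G/N|\le q$, there are at most $b$ of them. So $N$ contains all but at most $b$ of the $W_i$, and $g_N(xw_1\cdots w_k)$ depends on at most $b$ coordinates of $w$. Lemma~\ref{lem:hyper} and $h\ge0$ give
\begin{equation}\label{eq:upper}
\E_x\|h_x\|_2\le(9Q)^{b/2}\E h\le(9Q)^{b/2}t.
\end{equation}

For a lower bound, let $\psi_i=g_{N_i}/\|g_{N_i}\|_\infty$. Orthogonality and Fact~\ref{fact:int} give
\[
\E[h\psi_i]=\frac{\|g_{N_i}\|_2^2}{\|g_{N_i}\|_\infty}\ge\frac{\|g_{N_i}\|_\infty}q\ge\frac1{qQ}.
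\]
For fixed $x$, the value $\psi_i(xw_1\cdots w_k)$ depends only on $w_i$. It has mean zero by \eqref{eq:comp}, because $W_i$ is normal and not contained in $N_i$. So the sum of these $k$ functions of $w$ has $L^2$ norm at most $\sqrt k$. Applying the Cauchy--Schwarz inequality in $w$ and then \eqref{eq:upper}, we get
\[
\frac k{qQ}\le\E\Big[h\sum_i\psi_i\Big]\le\sqrt k\,\E_x\|h_x\|_2\le\sqrt k\,(9Q)^{b/2}t.
\]
This contradicts the choice of $k$.
\end{proof}

\subsection{Reduction to an abelian quotient}
\begin{lemma}\label{lem:chain}
Let $g$ be $q$-integral on $G$. Either some $k$ active subgroups are separated, or there is a normal subgroup $K$ of index at most $q^{6kb}$ such that $g$ is invariant under $[K,K]$.
\end{lemma}
\begin{proof}
Start with $K_0=G$. As long as some active subgroup $N_i$ does not contain $[K_{i-1},K_{i-1}]$, set $K_i=K_{i-1}\cap N_i$. If this process stops at $K$ before $s=6kb$ steps, then every active subgroup contains $[K,K]$, and we are done. So assume that it runs for $s$ steps.

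Say that a normal subgroup $U$ \emph{spoils} the index $i$ if $(K_{i-1}\cap U)K_i\ne K_{i-1}$. We have
\[
\prod_{i=1}^s[K_{i-1}:(K_{i-1}\cap U)K_i]
=\prod_{i=1}^s\frac{[K_{i-1}:K_i]}{[K_{i-1}\cap U:K_i\cap U]}
=[G:UK_s]\le[G:U].
\]
Hence $U$ spoils at most $\log_2[G:U]$ indices. If $U$ does not spoil $i$, then $K_{i-1}\subseteq UN_i$. The image of $U$ in $G/N_i$ is then nonabelian, that is, $[U,U]\not\subseteq N_i$.

Choose a uniformly random sequence of $2k$ distinct indices from $\{1,\dots,s\}$. Call a chosen index $i$ \emph{good} if it is not spoiled by the intersection of the $N_j$ over the other chosen indices. That intersection has index at most $q^{2k}$. So, conditioned on the other choices, $i$ fails to be good with probability at most $2kb/(s-2k+1)\le1/2$. Some sequence therefore has at least $k$ good indices. Keep $k$ of them and discard the rest. Discarding indices only enlarges the intersections, so the remaining subgroups are separated.
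\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}
Let $B=q^{6kb}=\exp(O_q(t^2))$. We may assume that $g$ has nonnegative mean on every coset of index at most $B$. By Lemma~\ref{lem:sep}, no $k$ active subgroups are separated. Lemma~\ref{lem:chain} then supplies a normal subgroup $K$ of index at most $B$ such that $g$ is invariant under $[K,K]$.

Choose $x$ with $g(x)<0$. All cosets of $K$ have nonnegative mean, so the mean on $xK$ is at most $Bt$. By Fact~\ref{fact:int}, the function $y\mapsto Qg(xy)$ is $q$-integral on the abelian group $K/[K,K]$. It has mean at most $QBt$ and is negative at the identity. Theorem~\ref{thm:abelian} gives a coset on which its mean is negative. Lift this coset to $K$ and translate it by $x$. The result is a coset in $G$ of index at most $B\cdot F_0(q,QBt)$ on which $g$ has negative mean. \qed

\section{The dichotomy for CSPs above average with hard constraints}\label{sec:dich}
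By Theorem~\ref{thm:uniform}, the next two statements together prove Theorem~\ref{inf:main}.

\begin{theorem}\label{thm:alg}
Let $\Gamma$ be uniform and put $q=(|A|!)^d$. Given a satisfiable system of hard constraints on $n$ variables and integers $m,t$, one can deterministically compute a list of solutions in time $(F(q,t)\,nm)^{O(1)}$. For every choice of at most $m$ weighted soft constraints of arity at most $d$, the list contains a solution of value at least $\min\{OPT,\,AVG+t\}$. Moreover, $\AAvg_d(\Gamma)$ is FPT.
\end{theorem}

\begin{theorem}\label{thm:hard}
If $\Gamma$ is not uniform, then $\AAvg_d(\Gamma)$ is NP-hard for $d=|A|^2+2$ and $t=1$, even with polynomially bounded weights.
\end{theorem}

\subsection{Hitting a negative coset}
The following lemma does not depend on the size of the coefficients of $g$. This is what allows weights in binary.

\begin{lemma}\label{lem:hit}
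Let $g$ be a sum of $m$ real functions on $G$, each invariant under a normal subgroup of index at most $q$. Suppose that $g$ has negative mean on a coset $C$ of index at most $F$. Put $\Lambda=q^22^qm$. If $X$ satisfies \eqref{eq:fool} with $\eps=1/(3F\Lambda^2)$, then $g$ is negative at some point of $X$.
\end{lemma}
\begin{proof}
Let $h=(g-\E_Cg)1_C$ and $\sigma^2=\E_C[h^2]$. If $\sigma=0$, then $g$ is negative on all of $C$, and $X$ meets $C$ because $\eps<1/F$. So assume $\sigma>0$.

Write $C=xK$ and decompose the function $y\mapsto h(xy)$ on $K$ into its components. Each active subgroup contains the intersection of $K$ with one of the $m$ given subgroups. So there are at most $2^qm$ active subgroups, each of index at most $q$ in $K$. By orthogonality, each component has $L^2$ norm at most $\sigma$, and hence is bounded by $\sqrt q\,\sigma$.

It follows that $h$ is a combination of coset indicators whose coefficients have total absolute value at most $\Lambda\sigma$. A nonempty intersection of two cosets is a coset, so the same holds for $h^2$ with $\Lambda^2\sigma^2$. By \eqref{eq:fool},
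\[
\E_X[h]\le\eps\Lambda\sigma,\qquad \E_X[h^2]\ge\frac{\sigma^2}F-\eps\Lambda^2\sigma^2=\frac{2\sigma^2}{3F}.
\]
If $h$ were nonnegative on $X$, we would have $\E_X[h^2]\le\Lambda\sigma\E_X[h]\le\sigma^2/(3F)$, a contradiction. So $h$ is negative at some point of $X$. That point lies in $C$, and there $g<\E_Cg<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}
Use Theorem~\ref{thm:uniform} to compute a solution $r$ and a group $G\le\Sym(A)^n$ with $\Sol=Gr$. This is a permutation group on $n|A|$ points. Compute $X$ by Theorem~\ref{thm:expander}, with $\eps$ as in Lemma~\ref{lem:hit} and $F=F(q,t)$. The list is $\{xr:x\in X\}$.

Given the soft constraints, define
\[
\tau=\min\{OPT,\lceil AVG+t\rceil\},\qquad g(x)=\tau-1-\val(xr)\quad(x\in G).
\]
Whether $xr$ satisfies a soft constraint depends only on the action of $x$ on at most $d$ coordinates. The kernel of that action is normal and has index at most $q$. So $g$ is $q$-integral and has the form required by Lemma~\ref{lem:hit}. Also $\E g<t$ and $\min g<0$. By Theorem~\ref{thm:group} and Lemma~\ref{lem:hit}, some $x\in X$ has $g(x)<0$. Since $\val$ is integer-valued, $\val(xr)\ge\tau$.

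To decide the instance we also need $AVG$. On any fixed number of variables, a random solution is uniform on the orbit of the restriction of $r$. This orbit is found by closing under the generators of $G$. So $AVG$ is computable in polynomial time. \qed

\subsection{Rare events}
We state the reduction in a form that also applies in the presence of a cardinality constraint.

\begin{lemma}\label{lem:rare}
Fix $k$. Suppose that for every $r$ one can construct, in time polynomial in $r$, a system of hard constraints together with
\begin{enumerate}
\item an event $Z$ that depends on at most $k$ variables and has probability in $(0,1/r]$ for a random solution, and
\item $r$ further variables that take all $|A|^r$ combinations of values among the solutions in $Z$.
\end{enumerate}
Then deciding whether $OPT\ge AVG+1$ over these systems is NP-hard for soft constraints of arity $k+2$ with polynomially bounded weights.
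\end{lemma}
\begin{proof}
We reduce from the question whether a graph on $\ell$ vertices has an independent set of size $\kappa$, where $1\le\kappa\le\ell$. Take $r=8\ell^2$ and give each vertex $v$ one of the further variables. Let $y_v\in\{0,1\}$ indicate that this variable equals a fixed element of $A$. Consider
\[
\phi=1_Z\cdot\Big(\sum_vy_v-\sum_{\text{edges }uv}y_uy_v-\kappa+1\Big).
\]
Replacing each negative term by the negation of its predicate gives soft constraints of arity at most $k+2$ for which $\val-2\phi$ is constant. Since $|\phi|\le\ell^2\,1_Z$, we have $|\E[2\phi]|\le1/4$.

The maximum of $\sum_vy_v-\sum_{uv}y_uy_v$ is the independence number of the graph. If that number is at least $\kappa$, then $\max\phi\ge1$ and $OPT\ge AVG+7/4$. Otherwise $\max\phi\le0$ and $OPT\le AVG+1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
By Theorem~\ref{thm:uniform}, some fixed system has a tuple of $k\le|A|^2$ variables with two assignments that have $n_1>n_2>0$ extensions respectively. Take $s$ copies of the system that share this tuple and no other variables. Let $Z$ be the event that the tuple takes the second assignment. Then
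\[
0<\Pr[Z]\le(n_2/n_1)^s,
\]
which is at most $1/r$ for some $s=O(\log r)$. Add $r$ unconstrained variables and apply Lemma~\ref{lem:rare}. \qed

\begin{remark}
These instances are satisfiable, and their averages can be computed in polynomial time. So the hardness does not come from finding or counting solutions.
\end{remark}

\section{Hard constraints together with a global cardinality constraint}\label{sec:card}
We first place the cardinality constraint on separate variables. When there are no other variables, the next theorem is the fixed-parameter tractability result of Chen and Zhou \cite{CZ}.

\begin{theorem}\label{thm:side}
Fix a uniform language $\Gamma$, an arity $d$ and $p_0\in(0,1/2]$. Let the feasible set be $\Sol\times S$, where $\Sol\subseteq A^n$ is defined by hard constraints from $\Gamma$ and $S\subseteq\{\pm1\}^\ell$ is as in Theorem~\ref{thm:slice}. For weighted soft constraints of arity at most $d$ on all $n+\ell$ variables, deciding whether $OPT\ge AVG+t$ is FPT.
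\end{theorem}

The two sets of variables cannot be allowed to overlap. Call a language \emph{trivial} if each of its relations is empty or full.

\begin{theorem}\label{thm:overlap}
Let $\Gamma$ be a nontrivial language over $\{\pm1\}$, and add the constraint $\sum_ix_i=0$ on all the variables. Then for some fixed $d$ the above-average problem is $W[1]$-hard. It is NP-hard for $t=1$ if some relation of $\Gamma$ is not a product of unary relations.
\end{theorem}

For trivial languages this problem is FPT by \cite{CZ}, so all Boolean languages are classified.

\subsection{Proof of Theorem~\ref{thm:side}}
Assume $\Sol\ne\emptyset$. The distribution of any fixed number of variables can be computed in polynomial time, and hence so can $AVG$. Let $\tau=\lceil AVG+t\rceil$ and $g(x,y)=\tau-1-\val(x,y)$. Then $\E g<t$, and the answer is no exactly when $g\ge0$. Let $q$ and $G$ be as in the proof of Theorem~\ref{thm:alg}. Let $k=O(t^2)$ be an integer larger than $4d\cdot18^d(\beta qQt)^2$.

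For a pair $e$ of coordinates of $y$, let $y^e$ be $y$ with these coordinates swapped. Put $D_eg(x,y)=g(x,y)-g(x,y^e)$. Call $e$ \emph{relevant} if $D_eg$ is not identically zero on $\Sol\times S$. We can test this in polynomial time by computing $\E[(D_eg)^2]$. Greedily choose a maximal family of disjoint relevant pairs.

\paragraph{At least $k$ pairs.}
We show that the answer is yes. Let $e_1,\dots,e_k$ be pairs from the family. For each $i$, there is an $x$ such that $D_{e_i}g(x,\cdot)$ is a polynomial of degree at most $d$ that does not vanish on $S$. By Theorem~\ref{thm:slice}, it is nonzero for at least a $1/\beta$ fraction of the points $y\in S$. For each such $y$, the function $D_{e_i}g(\cdot,y)$ lifts to a nonzero $q$-integral function on $G$. Fact~\ref{fact:int} gives
\[
\E|D_{e_i}g|\ge\frac1{\beta qQ}.
\]

Suppose that $g\ge0$. Fix $(x,y)$. For $w\in\{0,1\}^k$, let $h(w)$ be the value of $g$ after swapping the pairs $e_i$ with $w_i=1$. This function has degree at most $d$. Writing $w^{\oplus i}$ for $w$ with its $i$th bit flipped, Parseval's identity gives $\sum_i\E_w[(h(w)-h(w^{\oplus i}))^2]\le4d\|h\|_2^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:hyper} for two-element factors,
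\[
\sum_i\E_w|h(w)-h(w^{\oplus i})|\le2\sqrt{dk}\,\|h\|_2\le2\sqrt{dk}\cdot18^{d/2}\E_w h.
\]
Averaging over $(x,y)$ yields $k/(\beta qQ)\le2\sqrt{dk}\cdot18^{d/2}t$. This contradicts the choice of $k$.

\paragraph{Fewer than $k$ pairs.}
Let $T$ be the union of the pairs. If $\ell<4k/p_0$, let $T$ instead consist of all $\ell$ coordinates. By maximality, $g$ is invariant under permutations of the coordinates of $y$ outside $T$. Since $\sum_iy_i$ is fixed, $g$ depends on $y$ only through its restriction to $T$.

Every feasible assignment $\alpha$ to $T$ has probability at least $\pi=2^{-O(k)}$. For $\ell<4k/p_0$ this is immediate. Otherwise, each successive bit of $\alpha$ has conditional probability at least $p_0/2$.

For each $\alpha$, fix $y$ to any completion of $\alpha$ in $S$. This gives an instance without a cardinality constraint, with average $AVG_\alpha$. If $AVG_\alpha>\tau-1$ for some $\alpha$, the answer is yes. Otherwise the numbers $\tau-1-AVG_\alpha$ are nonnegative and have weighted mean below $t$. So $\tau\le AVG_\alpha+t'$ for every $\alpha$, where $t'=\lceil t/\pi\rceil+1$. The list of Theorem~\ref{thm:alg} with parameter $t'$ then decides whether each of these $2^{O(k)}$ instances reaches the value $\tau$. \qed

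\subsection{Proof of Theorem~\ref{thm:overlap}}
Suppose first that $\Gamma$ is not uniform. Take the system from the proof of Theorem~\ref{thm:hard}, with $n$ variables and $\Pr[Z]\le1/(2r)$. Add $N$ unconstrained variables, where $4n^2\le N\le4n^2+1$ and $N+n$ is even. A solution with coordinate sum $s$ has $\binom N{(N-s)/2}$ balanced extensions. For $|s|\le n$, these numbers are positive and within a factor $2$ of each other. So Lemma~\ref{lem:rare} applies.

Now let $\Gamma$ be uniform. The only bijective Mal'tsev operation on $\{\pm1\}$ is the product $xab$, so every nonempty relation is an affine space over $\Z_2$.

Suppose that some relation is not a product of unary relations. Then it has a nonconstant coordinate that is determined by the other coordinates. Take $w$ copies of this constraint that share all variables except the one in that coordinate. They force a block of $w$ variables to be equal, allow both common values, and involve $O(1)$ other variables. Use two such gadgets and $4w$ unconstrained variables. Let $Z$ be the event that both blocks equal $+1$, which can be read from two variables.

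An assignment to the gadgets in $Z$ has $\binom{4w}{w+O(1)}$ balanced extensions. One with opposite blocks has $\binom{4w}{2w+O(1)}$. So $0<\Pr[Z]\le2^{-\Omega(w)}$. If $w$ is a large enough multiple of $r$, then $r$ of the unconstrained variables also take all combinations of values within $Z$. Again Lemma~\ref{lem:rare} applies.

In the remaining case, every relation is a product of unary relations, and some nonempty relation has a coordinate fixed to a value $a$. Repeating that coordinate in the same way pins any number of variables to $a$. We reduce from {\sc Clique} with parameter $\kappa\ge3$, on a graph with at least one edge. Add isolated vertices until the graph has $N$ vertices and a random $\kappa$-set spans fewer than one edge in expectation. Identify the unpinned variables with the vertices, and choose the pinned variables to have sum $a(N-2\kappa)$.

The bisection constraint now says that exactly $\kappa$ vertices take the value $a$. For each edge, add the soft constraint that both endpoints take this value. Then $0<AVG<1$. With $t=\binom\kappa2-1$, we have $OPT\ge AVG+t$ exactly when the graph has a clique of size $\kappa$. \qed

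\end{document}
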